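\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\WP}{\mathrm{WP}}

\title[The Sharp Ratio of Entropy to Volume]{On the Sharp Ratio of Entropy to Volume for Once-Punctured Torus Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Kin, Kojima and Takasawa that the monodromy of the figure-eight knot has the smallest ratio of entropy to volume among pseudo-Anosov mapping classes of the once-punctured torus. The proof also gives the optimal slope in the linear bound for convex core volume in terms of Teichm\"uller distance. For all other surfaces of finite type, we improve the inequalities of Kojima--McShane and Brock--Bromberg by a factor of three.
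\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pseudo-Anosov mapping class $\psi$ of an orientable surface $S$ of finite type has two basic measures of complexity. One is two-dimensional: the entropy $\ent(\psi)$, which is the logarithm of the dilatation. The other is three-dimensional: the volume of the mapping torus $M_\psi$, which is hyperbolic by Thurston's theorem.

It follows from the work of Brock \cite{Bro03} that, for a fixed surface, the ratio $\ent(\psi)/\Vol(M_\psi)$ has a positive infimum. Kin, Kojima and Takasawa studied this infimum experimentally. They conjectured that it is attained by the monodromy of the figure-eight knot for the once-punctured torus, and by the braid $\sigma_1\sigma_2^{-1}$ for the three-punctured disk \cite[Conjecture 5.4]{KKT09}. The conjectured values are $0.4741\ldots$ and $0.2370\ldots$, respectively.

In this paper, we prove their conjecture. Let $v_3=1.0149\ldots$ be the volume of the regular ideal tetrahedron, and put
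\[
 \kappa:=\frac{v_3}{\log\frac{1+\sqrt5}{2}}=2.10913\ldots=\frac1{0.4741\ldots}.
\]

\begin{thm}\label{thm:main}
Let $S$ be a once-punctured torus or a four-punctured sphere. Every pseudo-Anosov mapping class $\psi$ of $S$ satisfies
\begin{equation}\label{eq:main}
 \Vol(M_\psi)\le \kappa\,|\chi(S)|\,\ent(\psi).
\end{equation}
Equality holds if and only if the image of $\psi$ in $\mathrm{PSL}(2,\Z)$ is conjugate to a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
\end{thm}

For the once-punctured torus, \eqref{eq:main} was proved in \cite{KKT09} with $2v_8/\log\frac{3+\sqrt5}2=7.61\ldots$ in place of $\kappa$, where $v_8$ is the volume of the regular ideal octahedron. Kojima--McShane \cite{KM18} proved it for every surface with the constant $3\pi=9.42\ldots$, and Brock--Bromberg \cite{BB16} proved a Weil--Petersson version. Both papers build on Schlenker's estimates for the renormalized volume \cite{Sch13}. For inequalities in the opposite direction, see Liu \cite{Liu23}.

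Our starting point is the recent paper of Masai--Matsuda \cite{MM26}. To compare convex cores with mapping tori, they cut Gu\'eritaud's triangulation \cite{Gue06,Gue09} into blocks along the Farey tree and estimate each block by the volume maximization principle. We apply this idea to much smaller blocks, the syllables of the monodromy, and compare each of them with its share of the entropy.

There is little room for error in such a comparison. For instance, the monodromy $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ comes within $1.5$ percent of equality in \eqref{eq:main}, and the interaction between neighboring syllables cannot be neglected. We keep track of it by using the maximization principle in its dual form, where any choice of weights on the edges gives an upper bound for the volume. An explicit choice of weights reduces the theorem, for all monodromies at once, to the evaluation of one function at seventeen Euclidean triangles. These values are listed in Appendix~\ref{app}.

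The same weights apply to quasi-Fuchsian manifolds. Let $Q(X,Y)$ be the quasi-Fuchsian manifold with conformal boundary $X,Y\in\T(S)$, and let $d_\T$ be the Teichm\"uller distance.

\begin{thm}\label{thm:qf}
Let $S$ be a once-punctured torus. There is a constant $C$ such that
\[
 \Vol(\core(Q(X,Y)))\le \kappa\, d_\T(X,Y)+C
\]
for all $X,Y\in\T(S)$. The slope $\kappa$ cannot be decreased.
\end{thm}

For other surfaces Gu\'eritaud's theorem is not available, and we do not determine the sharp constant. We nevertheless improve the constants of \cite{KM18,BB16} by a factor of three, using a separate argument based on Perelman's volume comparison. Let $\|\psi\|_\WP$ be the Weil--Petersson translation distance.

\begin{thm}\label{thm:general}
Let $\psi$ be a pseudo-Anosov mapping class of any orientable surface $S$ of finite type. Then
\[
 \Vol(M_\psi)\le\sqrt{\frac{\pi|\chi(S)|}{2}}\;\|\psi\|_\WP\le\pi\,|\chi(S)|\,\ent(\psi).
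\]
\end{thm}

Thus the best constant for which \eqref{eq:main} holds on all surfaces lies between $\kappa$ and $\pi$.

\section{Preliminaries}

\subsection{Notations}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r@{\quad:\quad}p{9cm}}
$S_{1,1},\ S_{0,4}$ & The once-punctured torus and the four-punctured sphere.\\
$d_\T$ & The Teichm\"uller distance $\frac12\log K$. The translation distance of $\psi$ for $d_\T$ is $\ent(\psi)$.\\
$\Lambda$ & The Lobachevsky function $\Lambda(\theta)=-\int_0^\theta\log|2\sin u|\,du$.\\
\hline
$L,\ R$ & The matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.\\
$a_j$ & The length of the $j$-th syllable.\\
$x_j$ & The continued fraction $[a_j;a_{j+1},a_{j+2},\dots]$.\\
$P_j,\ Y_{j,n}$ & The edges of Gu\'eritaud's triangulation.\\
$H_j,\ \Delta_{j,n}$ & Its hinge and non-hinge tetrahedra.
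\end{tabular}
\end{center}

\subsection{Mapping classes and continued fractions}

The mapping class group of $S_{1,1}$ is $\mathrm{SL}(2,\Z)$. Every pseudo-Anosov class $\psi$ is conjugate to
\begin{equation}\label{eq:word}
 \pm L^{a_1}R^{a_2}\cdots L^{a_{k-1}}R^{a_k}
 =\pm\begin{pmatrix}a_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_k&1\\1&0\end{pmatrix},
\end{equation}
where $k\ge2$ is even and the $a_j$ are positive integers. We extend $(a_j)$ periodically to all $j\in\Z$. The $j$-th \emph{syllable} is called \emph{short} if $a_j=1$, and \emph{long} if $a_j\ge2$.

For any sequence $(a_j)_{j\in\Z}$ of positive integers, periodic or not, the continued fractions $x_j>1$ satisfy $x_j=a_j+1/x_{j+1}$. The $j$-th factor on the right of \eqref{eq:word} sends the column vector $(x_{j+1},1)$ to $x_{j+1}(x_j,1)$. Hence, in the periodic case,
\begin{equation}\label{eq:ent}
 \ent(\psi)=\sum_{j=1}^k\log x_j .
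\end{equation}

\subsection{Gu\'eritaud's results}\label{sec:gue}

A sequence $(a_j)_{j\in\Z}$ determines a line in the Farey tree as follows. Let $(P_1,P_0)$ be the standard basis of $\Z^2$, and define primitive vectors by
\[
 P_{j+1}=P_{j-1}+a_jP_j,\qquad Y_{j,n}=P_{j-1}+nP_j\quad(0\le n\le a_j).
\]
In particular, $Y_{j,0}=P_{j-1}$ and $Y_{j,a_j}=P_{j+1}$. We regard these vectors as slopes, and call $P_j$ the \emph{pivot} of the $j$-th syllable. The line crosses the Farey edges $\{P_j,Y_{j,n}\}$ in order.

Each crossing is a diagonal exchange between two ideal triangulations of $S_{1,1}$, and so gives an ideal tetrahedron. Together these tetrahedra triangulate $S_{1,1}\times\R$. The edges of the triangulation are the $P_j$ and the $Y_{j,n}$ with $0<n<a_j$. The tetrahedra, with their three pairs of opposite edges, are
\begin{equation}\label{eq:tets}
\begin{aligned}
 \Delta_{j,n}&:\ (P_j,P_j),\ (Y_{j,n},Y_{j,n}),\ (Y_{j,n-1},Y_{j,n+1})\qquad(0<n<a_j),\\
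 H_j&:\ (P_j,P_j),\ (P_{j+1},P_{j+1}),\ (Y_{j,a_j-1},Y_{j+1,1}).
\end{aligned}
\end{equation}
They are stacked in the order $\dots,H_{j-1},\Delta_{j,1},\dots,\Delta_{j,a_j-1},H_j,\dots$. The $H_j$ are the \emph{hinge} tetrahedra. For $\psi$ as in \eqref{eq:word}, taking $j$ modulo $k$ gives an ideal triangulation of $M_\psi$.

An \emph{angle structure} assigns positive angles $\alpha,\beta,\gamma$ with sum $\pi$ to the three pairs of opposite edges of each tetrahedron, so that the angles around each edge of the triangulation add up to $2\pi$. Its volume is the sum of $\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$ over the tetrahedra.

\begin{thm}[Gu\'eritaud, \cite{Gue06}]\label{thm:gue}
The triangulation of $M_\psi$ is realized by ideal tetrahedra in the complete hyperbolic structure. Their dihedral angles maximize the volume among all angle structures, and the maximum is $\Vol(M_\psi)$.
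\end{thm}

Now let $Q=Q(X,Y)$ be a quasi-Fuchsian once-punctured torus manifold. Let $\pl_-$ and $\pl_+$ be the measured bending laminations of its convex core, facing $X$ and $Y$ respectively. If both have irrational slope, the line in the Farey tree from $\pl_-$ to $\pl_+$ is, after a change of marking, of the form above. We write
\[
 I_j^\pm:=i(P_j,\pl_\pm)
\]
for the intersection numbers of the pivots with the bending laminations.

\begin{thm}[Gu\'eritaud, \cite{Gue09}]\label{thm:gueqf}
If $\pl_\pm$ are irrational, the tetrahedra \eqref{eq:tets} form a geometric ideal triangulation of the interior of $\core(Q)$. There is a universal constant $K$ with the following property. The tetrahedra from $H_j$ onward have total volume at most $K(I_j^++I_{j+1}^+)$, and those up to $H_j$ have total volume at most $K(I_j^-+I_{j+1}^-)$.
\end{thm}

The two sums of intersection numbers are the quantities denoted by $\phi^\pm$ in \cite{Gue09,MM26}, at the index of $H_j$.

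\section{Entropy versus volume along the Farey tree}

\subsection*{Strategy of the proof}
Each term of \eqref{eq:ent}, and the shape of each tetrahedron, depends on the entire sequence $(a_j)$. We first remove this dependence. We bound the entropy from below by a sum of terms that involve two consecutive syllables, and we bound the volume from above by a sum of terms that involve only the weights on a single tetrahedron. In Section~\ref{sec:bound} we choose the weights and compare the two sums, one syllable at a time.

\subsection{Estimates of the entropy}

For $a,b\ge1$ and $0<q<1/2$, put
\begin{align*}
 e(a,b)&:=\arcsinh\frac{\sqrt{ab}}2,\\
 g(q)&:=(1-q)\log(1-q)-q\log q-(1-2q)\log(1-2q).
\end{align*}
Let $x>1$ satisfy $x-1/x=\sqrt{ab}$, so that $e(a,b)=\log x$, and let $q=1/(1+x^2)$. Then $1-q=x^2q$ and $1-2q=\sqrt{ab}\,xq$, and substitution gives
\begin{equation}\label{eq:e}
 e(a,b)=g(q)+\left(\tfrac12-q\right)\log(ab).
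\end{equation}
As a function of $\log(ab)$, the quantity $e(a,b)$ has derivative $\frac12-q$, so it is convex. Its tangent line at the point where $q=1/8$ gives
\begin{equation}\label{eq:tangent}
 e(a,b)\ge g\left(\tfrac18\right)+\tfrac38\log(ab)\qquad\text{for all }a,b\ge1.
\end{equation}

The next lemma is an instance of the Gibbs variational principle.

\begin{lem}\label{lem:ent}
For any sequence $(a_j)$ of positive integers and any $r,s$ with $s\ge r+2$,
\[
 \sum_{j=r}^{s-2}e(a_j,a_{j+1})\le\sum_{j=r}^{s}\log x_j+1 .
\]
For $\psi$ as in \eqref{eq:word}, we have $\sum_{j=1}^k e(a_j,a_{j+1})\le\ent(\psi)$.
\end{lem}

\begin{proof}
Let $q_j$ be the value of $q$ in \eqref{eq:e} for the pair $(a_j,a_{j+1})$, and put $F_j(u):=u\log(a_j/u)$. Apply the weighted inequality of arithmetic and geometric means to $x_j=a_j+1/x_{j+1}$, with weights proportional to $1-q_{j-1}-q_j$ and $q_j$. After multiplication by $1-q_{j-1}$, it reads
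\begin{multline*}
 (1-q_{j-1})\log x_j+q_j\log x_{j+1}\\
 \ge F_j(1-q_{j-1}-q_j)+(1-q_{j-1})\log(1-q_{j-1})-q_j\log q_j .
\end{multline*}
Since $F_j$ is concave, the right-hand side is at least $U_j+W_j$, where
\begin{align*}
 U_j&:=\tfrac12F_j(1-2q_{j-1})+(1-q_{j-1})\log(1-q_{j-1}),\\
 W_j&:=\tfrac12F_j(1-2q_j)-q_j\log q_j .
\end{align*}
By \eqref{eq:e}, we have $W_j+U_{j+1}=e(a_j,a_{j+1})$. Moreover $U_j\ge-1$ and $W_j\ge0$. Summing over $r\le j\le s-1$ proves the first assertion. Summing over one period and using \eqref{eq:ent} proves the second.
\end{proof}

\subsection{The dual form of the volume maximization principle}

For $a,b,c>0$, define
\[
 \Phi(a,b,c):=\max\bigl\{\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)+\alpha\log a+\beta\log b+\gamma\log c\bigr\},
\]
where the maximum is over $\alpha,\beta,\gamma\ge0$ with $\alpha+\beta+\gamma=\pi$. This Legendre transform of the volume, and the duality in Lemma~\ref{lem:dual}, are well known; see Bobenko--Pinkall--Springborn \cite{BPS15} and Luo--Yang \cite{LY18}.

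\begin{lem}\label{lem:phi}
The function $\Phi$ is symmetric, nondecreasing in each variable, and convex in $(\log a,\log b,\log c)$. Moreover:
\begin{enumerate}
\item If $a,b,c$ are the sides of a nondegenerate Euclidean triangle, the maximum is attained at the angles opposite to these sides.
\item If $c\ge a+b$, then $\Phi(a,b,c)=\pi\log c$.
\end{enumerate}
\end{lem}

\begin{proof}
Symmetry is clear. Monotonicity and convexity hold because $\Phi$ is a maximum of nondecreasing affine functions of the logarithms. The function being maximized is concave in the angles \cite{Riv94}. Its critical point equation is the law of sines, which proves (1). For $c=a+b$, assertion (2) follows from (1) by continuity. For $c>a+b$, we have $\pi\log c\le\Phi(a,b,c)\le\Phi(c-b,b,c)=\pi\log c$.
\end{proof}

Suppose that each edge $E$ of the triangulation is given a \emph{weight} $\ell(E)>0$. For a tetrahedron $\Delta$, we put $\Phi(\Delta):=\Phi(a,b,c)$, where $a,b,c$ are the products of the weights on its three pairs of opposite edges.

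\begin{lem}\label{lem:dual}
For any weights on the edges of the triangulation of $M_\psi$,
\[
 \Vol(M_\psi)\le\sum_\Delta\Phi(\Delta)-2\pi\sum_E\log\ell(E).
\]
\end{lem}

\begin{proof}
Take the angle structure of Theorem~\ref{thm:gue}. By the definition of $\Phi$,
\begin{equation}\label{eq:onetet}
 \Vol(\Delta)\le\Phi(\Delta)-\sum_{E\subset\Delta}\theta(E,\Delta)\log\ell(E),
\end{equation}
where the sum runs over the six edges of $\Delta$ and $\theta(E,\Delta)$ is the dihedral angle. Now sum over $\Delta$. The angles at each edge add up to $2\pi$.
\end{proof}

\section{Bounding the Volume of the Mapping Torus}\label{sec:bound}

We prove Theorem~\ref{thm:main} in the following more precise form.

\begin{thm}[The sharp inequality for $S_{1,1}$]\label{thm:torus}
Let $\psi$ be as in \eqref{eq:word}, and let $N$ be the number of long syllables in one period. Then
\[
 \Vol(M_\psi)\le\kappa\ent(\psi)-\frac N{200}.
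\]
If $N=0$, then $\Vol(M_\psi)=\kappa\ent(\psi)$.
\end{thm}

We first explain why this also settles the case of $S_{0,4}$, which includes that of $3$-braids.

\begin{coro}[The sharp inequality for $S_{0,4}$]
A pseudo-Anosov mapping class $\psi$ of $S_{0,4}$ satisfies $\Vol(M_\psi)\le2\kappa\ent(\psi)$. Equality holds exactly when its image in $\mathrm{PSL}(2,\Z)$ is conjugate to a power of $LR$.
\end{coro}

\begin{proof}
The surfaces $S_{1,1}$ and $S_{0,4}$ are the quotients of $\R^2\setminus\Z^2$ by $\Z^2$ and by $(2\Z)^2\rtimes\{\pm1\}$. They cover the quotient orbifold of $\Z^2\rtimes\{\pm1\}$ with degrees $2$ and $4$. The class $\psi$ is represented by an affine map $v\mapsto Av+b$ with $A\in\mathrm{SL}(2,\Z)$ and $b\in\Z^2$. It induces the same map of the orbifold as the mapping class $A$ of $S_{1,1}$. Hence $\ent(\psi)=\ent(A)$ and $\Vol(M_\psi)=2\Vol(M_A)$.
\end{proof}

The constructions in the next three subsections make sense for any sequence $(a_j)$.

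\subsection{The choice of weights}\label{sec:weights}

A long syllable has two \emph{ends}, one at each adjacent hinge. We call an end \emph{pure} if the syllable on the other side of the hinge is long, and \emph{mixed} if it is short. Put
\[
 \sigma:=\sqrt{9/8},\qquad \tau:=\frac\pi3\log\sigma .
\]
The pivot of a short syllable receives the weight $\sigma$, and the pivot of a long syllable receives the weight $1$. In a long syllable of length $a$, the weights $y_n=\ell(Y_{j,n})$ for $0<n<a$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
syllable & $(y_1,\dots,y_{a-1})$\\ \hline
$a=2$, both ends pure & $(2^{1/4})$\\
$a=2$, at least one end mixed & $(\frac54)$\\
$a=3$ & $(\sqrt2,\sqrt2)$\\
$a=4$ & $(\sqrt2,\sqrt3,\sqrt2)$\\
$a=5$ & $(\sqrt2,2,2,\sqrt2)$\\
$a=6$ & $(\sqrt2,\frac{11}5,\frac{13}5,\frac{11}5,\sqrt2)$\\
$a=7$ & $(\sqrt2,\frac{11}5,\frac{13}5,\frac{13}5,\frac{11}5,\sqrt2)$\\
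$a\ge8$ & $y_n=\sqrt2-1+\min\{n,a-n\}$
\end{tabular}
\end{center}
We call $y_1=y_{a-1}$ the \emph{end weight} of the syllable. These weights satisfy
\begin{equation}\label{eq:flat}
 y_n^2\ge1+y_{n-1}y_{n+1}\qquad(2\le n\le a-2).
\end{equation}
For $a\le7$ this is checked directly. For $a\ge8$, one neighbor of $y_n$ equals $y_n-1$ and the other is at most $y_n+1$.

We next distribute the edge terms of Lemma~\ref{lem:dual} among the tetrahedra.

\begin{defi}[Cost]
Let $\nu(\Delta)$ be the number of the six edges of $\Delta$ that are pivots of short syllables. The \emph{cost} of a tetrahedron is
\begin{align*}
 c(H_j)&:=\Phi(H_j)-\nu(H_j)\,\tau,\\
 c(\Delta_{j,n})&:=\Phi(\Delta_{j,n})-\nu(\Delta_{j,n})\,\tau-2\pi\log\ell(Y_{j,n}).
\end{align*}
\end{defi}

By \eqref{eq:tets}, the pivot $P_j$ of a short syllable occurs six times. It occurs twice in each of $H_{j-1}$ and $H_j$, once in the tetrahedron before $H_{j-1}$, and once in the tetrahedron after $H_j$. Since $6\tau=2\pi\log\sigma$, Lemma~\ref{lem:dual} becomes
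\begin{equation}\label{eq:cost}
 \Vol(M_\psi)\le\sum_\Delta c(\Delta).
\end{equation}

\subsection{Bounding the cost of a hinge}

Put
\[
 \varepsilon:=\Phi(1,\sigma^2,\sigma^2)-4\tau-v_3 .
\]
Taking all angles equal to $\pi/3$ in the definition of $\Phi$ shows that $\varepsilon\ge0$. We also put
\[
 p(y):=\tfrac12\Phi(1,1,y^2),\qquad m(y):=\Phi(1,\sigma^2,\sigma y)-3\tau+\tfrac12\varepsilon .
\]

\begin{defi}[Charge]
Consider a long syllable with end weight $y$. Its \emph{charge} is the sum of the costs of its non-hinge tetrahedra, plus $p(y)$ for each pure end and $m(y)$ for each mixed end. A hinge between two short syllables has charge $v_3$. Nothing else carries a charge.
\end{defi}

\begin{lem}\label{lem:hinge}
Over one period, the sum of the costs is at most the sum of the charges.
\end{lem}

\begin{proof}
We distribute the cost of each hinge $H_j$. There are three cases.

Suppose that both adjacent syllables are long, with end weights $y$ and $y'$. By convexity,
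\[
 c(H_j)=\Phi(1,1,yy')\le p(y)+p(y').
\]

Suppose that one is short and the other is long, with end weight $y$. Then
\[
 c(H_j)=\Phi(1,\sigma^2,\sigma^iy)-(2+i)\tau\qquad\text{for some }i\in\{0,1\}.
\]
Here $y\in\{5/4,\sqrt2\}$, so $y$ is the longest side of the triangle $(1,\sigma^2,y)$, and the opposite angle is at least $\pi/3$. Using the angles of this triangle in the definition of $\Phi(1,\sigma^2,\sigma y)$, we obtain $\Phi(1,\sigma^2,\sigma y)\ge\Phi(1,\sigma^2,y)+\tau$. For both values of $i$, it follows that
\[
 c(H_j)\le m(y)-\tfrac12\varepsilon .
\]

Finally, suppose that $a_j=a_{j+1}=1$. The third pair of edges of $H_j$ is $(P_{j-1},P_{j+2})$. Thus
\[
 c(H_j)=\Phi(\sigma^2,\sigma^2,\sigma^i)-(4+i)\tau,
\]
where $2-i$ is the number of long syllables among the $(j-1)$-st and the $(j+2)$-nd. This expression is convex in $i$. It equals $v_3$ at $i=2$ and $v_3+\varepsilon$ at $i=0$. Hence
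\[
 c(H_j)\le v_3+\tfrac12(2-i)\varepsilon .
\]
Each of these $2-i$ long syllables has a mixed end, at $H_{j-1}$ or at $H_{j+1}$, and we assign $\varepsilon/2$ to that end. A mixed end receives such a term at most once, and the second case left $\varepsilon/2$ available for it.
\end{proof}

\subsection{Bounding the charge of a long syllable}

We define the \emph{allowance} of an end of a long syllable of length $a$ to be
\[
 A(a):=\frac\kappa2\Bigl(g\left(\tfrac18\right)+\tfrac34\log a\Bigr)\ \text{ if it is pure},
 \qquad
 B(a):=\kappa\,e(1,a)\ \text{ if it is mixed}.
\]
Both functions are increasing in $a$.

\begin{prop}\label{prop:long}
The charge of a long syllable is less than $5$. It is smaller than the sum of the allowances of its two ends by at least $1/200$.
\end{prop}

\begin{proof}
The numbers below come from Appendix~\ref{app} and are rounded to three decimal places.

First let $a=2$, and let $i$ be the number of mixed ends. The only non-hinge tetrahedron has cost $\Phi(1,y^2,\sigma^i)-i\tau-2\pi\log y$, so the charge is
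\[
 \Phi(1,\sigma^i,y^2)-i\tau-2\pi\log y+(2-i)\,p(y)+i\,m(y).
\]
The three cases are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
$i$ & $y$ & charge & $(2-i)A(2)+iB(2)$\\ \hline
$0$ & $2^{1/4}$ & $1.832$ & $1.853$\\
$1$ & $5/4$ & $2.308$ & $2.315$\\
$2$ & $5/4$ & $2.766$ & $2.778$
\end{tabular}
\end{center}
In each row the difference exceeds $1/200$.

Now let $a\ge3$. For $2\le n\le a-2$, inequality \eqref{eq:flat} and Lemma~\ref{lem:phi}(2) give
\[
 c(\Delta_{j,n})=\Phi(1,y_n^2,y_{n-1}y_{n+1})-2\pi\log y_n=0 .
\]
Only the first and the last non-hinge tetrahedra remain, and we group each with the nearest end. Since $y_1=\sqrt2$ and the weights $y_n$ are symmetric, the charge is a sum of two terms. A pure end contributes
\[
 \mathsf P:=\Phi(1,2,y_2)-\pi\log2+p(\sqrt2),
\]
and a mixed end contributes
\[
 \mathsf M:=\Phi(1,2,\sigma y_2)-\tau-\pi\log2+m(\sqrt2).
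\]
In the following table, $A$ and $B$ are evaluated at the smallest value of $a$ in the row.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|cc|cc}
$a$ & $y_2$ & $\mathsf P$ & $A$ & $\mathsf M$ & $B$\\ \hline
$3$ & $\sqrt2$ & $1.242$ & $1.247$ & $1.605$ & $1.652$\\
$4$ & $\sqrt3$ & $1.421$ & $1.475$ & $1.803$ & $1.859$\\
$5$ & $2$ & $1.591$ & $1.651$ & $1.989$ & $2.030$\\
$6,7$ & $11/5$ & $1.726$ & $1.796$ & $2.138$ & $2.176$\\
$\ge8$ & $1+\sqrt2$ & $1.879$ & $2.023$ & $2.307$ & $2.418$
\end{tabular}
\end{center}
In each row, both $A-\mathsf P$ and $B-\mathsf M$ exceed $1/400$. The bound $5$ can be read from the two tables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Give each hinge between two short syllables the allowance $v_3=\kappa\,e(1,1)$, which equals its charge. Then the allowances located at any hinge $H_j$ add up to at most $\kappa\,e(a_j,a_{j+1})$. This is \eqref{eq:tangent} if both adjacent syllables are long, and it holds by definition otherwise. By \eqref{eq:cost}, Lemma~\ref{lem:hinge}, Proposition~\ref{prop:long} and Lemma~\ref{lem:ent}, we obtain
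\[
 \Vol(M_\psi)\le\kappa\sum_{j=1}^ke(a_j,a_{j+1})-\frac N{200}\le\kappa\ent(\psi)-\frac N{200}.
\]

If $N=0$, every edge has degree six. The angle structure with all angles $\pi/3$ maximizes the volume of every tetrahedron, so $\Vol(M_\psi)=kv_3$ by Theorem~\ref{thm:gue}. By \eqref{eq:ent}, we have $\ent(\psi)=k\log\frac{1+\sqrt5}2$, and equality holds.
\end{proof}

Since $N=0$ means that $\psi$ is conjugate to $\pm(LR)^{k/2}$, Theorem~\ref{thm:main} follows.

\section{Geometric Application: Convex Core Volumes}

We now apply the same weights to a convex core. As in \cite{MM26}, we divide its triangulation into a central part and two tails, and control the tails by intersection numbers. In this section, $C$ denotes a universal constant whose value may change from line to line, and $\log^+=\max\{\log,0\}$.

\begin{prop}\label{prop:bending}
Let $Q$ be a quasi-Fuchsian once-punctured torus manifold whose bending laminations are irrational. Then
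\[
 \Vol(\core(Q))\le\kappa\log^+ i(\pl_-,\pl_+)+C .
\]
\end{prop}

\begin{proof}
On $S_{1,1}$, intersection numbers are absolute values of determinants. Consecutive pivots lie on opposite sides of the line from $\pl_-$ to $\pl_+$. Therefore
\begin{equation}\label{eq:int}
 I^+_{j-1}=a_jI^+_j+I^+_{j+1},\qquad
 i(\pl_-,\pl_+)=I_j^+I_{j+1}^-+I_{j+1}^+I_j^- .
\end{equation}
In particular, $x_j=I^+_{j-1}/I^+_j$. The sequence $I_j^+$ decreases from $\infty$ to $0$, and similarly $I_j^-$ increases from $0$ to $\infty$. Put
\[
 r:=\min\{j:I_j^->1\},\qquad s:=\max\{j:I_j^+>1\}.
\]
By Theorem~\ref{thm:gueqf}, the tetrahedra up to $H_{r-2}$ and those from $H_{s+1}$ onward have total volume at most $4K$. We may thus assume that $r-2<s+1$. Let $\mathcal B$ be the finite block of tetrahedra from $H_{r-2}$ to $H_{s+1}$.

Give the edges the weights of Subsection~\ref{sec:weights}, and sum \eqref{eq:onetet} over $\mathcal B$. Every edge of $\mathcal B$ is completely surrounded by tetrahedra of $\mathcal B$, except for at most six edges on its two boundary surfaces. These six are edges of hinge tetrahedra, so their weights lie in $[1,\sqrt2]$. The derivation of \eqref{eq:cost} therefore gives
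\[
 \Vol(\mathcal B)\le\sum_{\Delta\in\mathcal B}c(\Delta)+C .
\]
The proof of Lemma~\ref{lem:hinge} moves each cost across at most one syllable, and the terms it moves are bounded. Up to an additive constant, the sum of costs is thus at most the sum of the charges in $\mathcal B$.

All but a bounded number of these charges have their allowances at hinges $H_j$ with $r\le j\le s-2$. We bound those charges by their allowances, and each of the others by $5$, using Proposition~\ref{prop:long}. This gives
\[
 \Vol(\mathcal B)\le\kappa\sum_{j=r}^{s-2}e(a_j,a_{j+1})+C .
\]
If the sum is empty, we are done. Otherwise, Lemma~\ref{lem:ent} and \eqref{eq:int} give
\[
 \sum_{j=r}^{s-2}e(a_j,a_{j+1})-1\le\log\frac{I^+_{r-1}}{I_s^+}\le\log\bigl(I^+_{r-1}I_r^-\bigr)\le\log i(\pl_-,\pl_+). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qf}]
A closed bending curve has real trace, so the groups with two irrational bending laminations are dense in quasi-Fuchsian space. Limit sets, and hence their convex hulls, vary continuously on this space, so the volume of the convex core is lower semicontinuous. It is therefore enough to prove the inequality when Proposition~\ref{prop:bending} applies.

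By a theorem of Thurston, $X$ is obtained by grafting the corresponding boundary component of the convex core along $\pl_-$; see \cite{McM98}. Grafting along a geodesic of length $l$ with weight $\theta$ inserts an annulus of modulus $\theta/l$. The weighted curve then has extremal length at most $\theta^2\cdot l/\theta=\theta l$. By continuity, $\Ext_X(\pl_-)$ is at most the hyperbolic length of $\pl_-$ on the boundary of the convex core. By Bridgeman \cite{Bri98}, this length is bounded in terms of $\chi(S)$ alone. The same holds for $\Ext_Y(\pl_+)$.

Minsky's inequality $i(\mu,\mu')^2\le\Ext_X(\mu)\Ext_X(\mu')$ \cite{Min93} now yields
\[
 i(\pl_-,\pl_+)^2\le\Ext_X(\pl_-)\cdot\exp\bigl(2d_\T(X,Y)\bigr)\Ext_Y(\pl_+)\le C\exp\bigl(2d_\T(X,Y)\bigr).
\]
Together with Proposition~\ref{prop:bending}, this proves the inequality.

For sharpness, let $\psi=LR$ and choose $X$ on its Teichm\"uller axis, so that $d_\T(\psi^{-n}X,\psi^nX)=2n\ent(\psi)$. By \cite[Theorem 1.1]{MM26}, the convex core of $Q(\psi^{-n}X,\psi^nX)$ has volume
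\[
 2n\Vol(M_\psi)+O(1)=2n\kappa\ent(\psi)+O(1). \qedhere
\]
\end{proof}

\section{General Surfaces}

In this section, we prove Theorem~\ref{thm:general}. Lemma~\ref{lem:dual} turned any choice of weights into an upper bound for the volume. For general surfaces, the following theorem does the same for a choice of Riemannian metric.

\begin{thm}[Perelman, \cite{Per03}; see \cite{AST07,KL08}]\label{thm:per}
Let $M$ be a closed hyperbolic $3$-manifold. Every Riemannian metric on $M$ with scalar curvature at least $-6$ has volume at least $\Vol(M)$.
\end{thm}

We normalize the Weil--Petersson metric as follows. The squared norm of a tangent vector to $\T(S)$ is the minimum of $\int|\mu|^2\,dA$ over the Beltrami differentials $\mu$ representing it, where $dA$ is the hyperbolic area form. The minimum is attained by the harmonic representative. With this normalization, the inequality of \cite{BB16} reads $\Vol(M_\psi)\le3\sqrt{\pi|\chi(S)|/2}\,\|\psi\|_\WP$.

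We construct a metric on $M_\psi$ whose fibers are minimal surfaces, and control its scalar curvature by varying the distance between nearby fibers. Metrics of this form were used, for positive scalar curvature, by Mantoulidis--Schoen \cite{MS15}.

\begin{prop}\label{prop:closed}
Let $S$ be closed, and suppose that $M_\psi$ is hyperbolic. Let $\gamma\colon\R\to\T(S)$ be a smooth path with $\gamma(t+1)=\psi\gamma(t)$. Then
\begin{equation}\label{eq:path}
 \Vol(M_\psi)\le\sqrt{\frac{\pi|\chi(S)|}2}\int_0^1\|\dot\gamma(t)\|_\WP\,dt .
\end{equation}
\end{prop}

\begin{proof}
Lift $\gamma$ to a smooth family of hyperbolic metrics $h_t$ on $S$ whose derivative is trace-free and divergence-free. Such a horizontal lift exists and is determined by $h_0$; see \cite{Tro92}. By uniqueness, $h_{t+1}=f_*h_t$ for a fixed diffeomorphism $f$ representing $\psi$. The eigenvalues of $\frac12h_t^{-1}\dot h_t$ are $\pm|\mu_t|$, where $\mu_t$ is the harmonic representative of $\dot\gamma(t)$.

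Put $g_t:=h_t/2$. This metric has curvature $-2$ and area $\pi|\chi(S)|$. Let $\Delta_t=\operatorname{div}\operatorname{grad}$ be its Laplacian. Fix $\delta>0$, and let $u_t$ be the solution of
\begin{equation}\label{eq:u}
 u_t-\tfrac12\Delta_tu_t=|\mu_t|^2+\delta .
\end{equation}
The solution is unique and depends smoothly on $t$. It is positive by the maximum principle. Put $w=\sqrt{u_t}$. The metric
\[
 G:=g_t+w^2\,dt^2
\]
on $S\times\R$ is invariant under $(z,t)\mapsto(f(z),t+1)$, so it descends to the mapping torus.

The fibers have principal curvatures $\pm|\mu_t|/w$, and their mean curvature vanishes identically. The Gauss equation and the variation formula for the mean curvature give
\[
 \operatorname{Scal}(G)=-4-\frac{2|\mu_t|^2}{w^2}-\frac{2\Delta_tw}{w}.
\]
Since $\frac12\Delta_tu_t=w\Delta_tw+|\nabla w|^2$, equation \eqref{eq:u} implies $w\Delta_tw+|\mu_t|^2\le w^2$. Hence $\operatorname{Scal}(G)\ge-6$.

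Integrating \eqref{eq:u} over the fiber, we obtain
\[
 \int_Sw^2\,dA_{g_t}=\tfrac12\|\dot\gamma(t)\|^2_\WP+\delta\pi|\chi(S)| .
\]
By Theorem~\ref{thm:per} and the Cauchy--Schwarz inequality,
\begin{align*}
 \Vol(M_\psi)&\le\int_0^1\!\!\int_Sw\,dA_{g_t}\,dt\\
 &\le\sqrt{\pi|\chi(S)|}\int_0^1\Bigl(\tfrac12\|\dot\gamma(t)\|^2_\WP+\delta\pi|\chi(S)|\Bigr)^{1/2}dt .
\end{align*}
Letting $\delta\to0$ proves \eqref{eq:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first extend \eqref{eq:path} to punctured surfaces, using branched covers as in \cite{BB16}. Let $S(n)$ be the orbifold obtained by replacing each puncture with a cone point of order $n$. Let $M(n)$ be the mapping torus of $\psi$ on $S(n)$. It is an orbifold Dehn filling of $M_\psi$. By Thurston's Dehn filling theorem \cite{Thu79}, it is hyperbolic for large $n$, and $\Vol(M(n))\to\Vol(M_\psi)$.

Choose a characteristic cover $\widetilde S\to S(n)$ of finite degree $d$ by a closed surface. Then $|\chi(\widetilde S)|\le d\,|\chi(S)|$. The class $\psi$ lifts to $\widetilde S$, and the mapping torus of the lift covers $M(n)$ with degree $d$. Pulling back conformal structures turns $\gamma$ into an equivariant path $\widetilde\gamma$ in $\T(\widetilde S)$.

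By the Schwarz lemma, the hyperbolic metric of $S(n)$ is at most the complete hyperbolic metric of $S$ in the same conformal class. Lifting the harmonic representative of $\dot\gamma(t)$ therefore shows that the speed of $\widetilde\gamma$ is at most $\sqrt d$ times that of $\gamma$. Proposition~\ref{prop:closed} gives
\[
 d\,\Vol(M(n))\le\sqrt{\frac{\pi d\,|\chi(S)|}2}\,\sqrt d\int_0^1\|\dot\gamma(t)\|_\WP\,dt .
\]
Dividing by $d$ and letting $n\to\infty$, we obtain \eqref{eq:path} for $S$.

Taking the infimum over $\gamma$ proves the first inequality of the theorem. The second is the usual comparison with the Teichm\"uller metric. A unit tangent vector to the Teichm\"uller axis of $\psi$ is represented by a Beltrami differential of modulus one, so its Weil--Petersson norm is at most $\sqrt{2\pi|\chi(S)|}$. Thus $\|\psi\|_\WP\le\sqrt{2\pi|\chi(S)|}\,\ent(\psi)$.
\end{proof}

\appendix

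\section{Values of the function $\Phi$}\label{app}

In this appendix, we record the numbers used in Proposition~\ref{prop:long}. Each value of $\Phi$ is computed from Lemma~\ref{lem:phi}(1). The angles are given by the law of cosines. The Lobachevsky function is given by $\Lambda(\pi-\theta)=-\Lambda(\theta)$ and
\[
 \Lambda(\theta)=\theta-\theta\log(2\theta)+\sum_{n\ge1}\frac{\zeta(2n)}{n(2n+1)}\,\frac{\theta^{2n+1}}{\pi^{2n}}\qquad(0<\theta\le\pi/2).
\]
Five terms of the sum give an error below $10^{-5}$. All values below are accurate to within $10^{-4}$, and the angles are in radians. Recall that $\sigma^2=9/8$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|c}
$(a,b,c)$ & $\alpha$ & $\beta$ & $\gamma$ & $\Phi(a,b,c)$\\ \hline
$(1,1,\sqrt2)$ & $0.7854$ & $0.7854$ & $1.5708$ & $1.4604$\\
$(1,1,25/16)$ & $0.6741$ & $0.6741$ & $1.7933$ & $1.6277$\\
$(1,\sigma,25/16)$ & $0.6852$ & $0.7359$ & $1.7205$ & $1.6692$\\
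$(1,\sigma^2,25/16)$ & $0.6920$ & $0.8006$ & $1.6490$ & $1.7144$\\ \hline
$(1,\sigma^2,\sigma^2)$ & $0.9211$ & $1.1102$ & $1.1102$ & $1.2692$\\
$(1,\sigma^2,5\sigma/4)$ & $0.8254$ & $0.9731$ & $1.3431$ & $1.4699$\\
$(1,\sigma^2,\sqrt2\,\sigma)$ & $0.7297$ & $0.8480$ & $1.5639$ & $1.6489$\\ \hline
$(1,2,\sqrt2)$ & $0.4867$ & $1.9322$ & $0.7227$ & $2.3312$\\
$(1,2,\sqrt2\,\sigma)$ & $0.5054$ & $1.8235$ & $0.8128$ & $2.3764$\\
$(1,2,\sqrt3)$ & $0.5236$ & $1.5708$ & $1.0472$ & $2.5098$\\
$(1,2,\sqrt3\,\sigma)$ & $0.5206$ & $1.4686$ & $1.1525$ & $2.5745$\\
$(1,2,2)$ & $0.5054$ & $1.3181$ & $1.3181$ & $2.6794$\\
$(1,2,2\sigma)$ & $0.4867$ & $1.2094$ & $1.4455$ & $2.7607$\\
$(1,2,11/5)$ & $0.4715$ & $1.1394$ & $1.5308$ & $2.8148$\\
$(1,2,11\sigma/5)$ & $0.4399$ & $1.0194$ & $1.6823$ & $2.9094$\\
$(1,2,1+\sqrt2)$ & $0.4172$ & $0.9449$ & $1.7794$ & $2.9682$\\
$(1,2,(1+\sqrt2)\sigma)$ & $0.3680$ & $0.8030$ & $1.9706$ & $3.0785$
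\end{tabular}
\end{center}

The remaining constants are
\begin{gather*}
 \tau=0.06167,\qquad \varepsilon=0.0076,\qquad \pi\log2=2.1776,\qquad 2\pi\log\tfrac54=1.4021,\\
 p(2^{1/4})=0.7302,\qquad p(\tfrac54)=0.8138,\qquad p(\sqrt2)=\tfrac\pi2\log2=1.0888,\\
 m(\tfrac54)=1.2887,\qquad m(\sqrt2)=1.4676 .
\end{gather*}
Finally, $g(1/8)=0.35885$, and the allowances are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
$a$ & $2$ & $3$ & $4$ & $5$ & $6$ & $8$\\ \hline
$A(a)$ & $0.9267$ & $1.2474$ & $1.4749$ & $1.6514$ & $1.7956$ & $2.0231$\\
$B(a)$ & $1.3888$ & $1.6523$ & $1.8589$ & $2.0299$ & $2.1760$ & $2.4175$
\end{tabular}
\end{center}

\end{document}
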